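\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Gascheau--Routh criterion for four bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{70F10, 70F15, 37J25}
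\keywords{Relative equilibria, four-body problem, linear stability, Routh's criterion, dominant mass}

\begin{abstract}
Three masses with sum $M$ admit a linearly stable relative equilibrium if and only if the number $\cR=27M^{-2}\sum_{i<j}m_im_j$ is less than $1$. We determine how much of this criterion survives for four bodies. Every spectrally stable four-body relative equilibrium has $\cR<1.001$. The constant cannot be lowered to $1$: an arbitrarily small fourth body can stabilize an unstable Lagrange triangle. Conversely, a linearly stable relative equilibrium exists whenever one mass is at least $60$ times the sum of the others, and in particular whenever $\cR\le0.43$. This is an explicit converse of Moeckel's dominant mass conjecture for four bodies, uniform in the three small masses.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Relative equilibria}
A \emph{relative equilibrium} of the planar Newtonian $n$-body problem is a solution that rotates rigidly about the centre of mass. Its configuration is a \emph{central configuration} (CC). Linearize in the rotating frame and remove the translations and the Keplerian variations. The relative equilibrium is \emph{spectrally stable} if the remaining $4n-8$ characteristic exponents are purely imaginary, and \emph{linearly stable} if the remaining system is also diagonalizable. We apply these words to the CC as well. Put
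\[
M=\sum_im_i,\qquad \beta=\sum_{i<j}m_im_j,\qquad \cR=\frac{27\beta}{M^2}.
\]
For $n=3$ the collinear CCs are unstable. By the theorem of Gascheau \cite{Gas43} and Routh \cite{Rou75}, Lagrange's equilateral triangle is linearly stable exactly when $\cR<1$, and it is spectrally unstable when $\cR>1$.

The corresponding problem for $n=4$ is to decide which masses admit a stable relative equilibrium. It goes back at least to Brumberg \cite{Bru57}, and Sim\'o \cite{Sim78} studied it numerically. Here we ask whether the inequality $\cR<1$ is still necessary, and whether an explicit inequality in the masses is sufficient.

\subsection{Previous results}
Moeckel \cite{Moe94} gave a stability criterion for one large mass and $n-1$ small ones. It is perturbative: the ratios of the small masses are fixed, and they tend to zero together. The limiting configurations of three satellites are described in \cite{RS04}. For one or two infinitesimal masses see \cite{Sim78,ZA22,Zho19}. In the restricted problem the massless body can be stable although the triangle of primaries is not \cite{ZA22}, but the full system is then still unstable.

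Moeckel asked whether linear stability always requires a dominant mass \cite[Problem~15]{ACS12}. For four-body kites, Roberts \cite{Rob24} found numerically that the largest mass must exceed $R_*=(25+3\sqrt{69})/2\approx24.96$ times the sum of the others. Hu and Wu \cite{HW26} recently proved this for all four-body relative equilibria, with computer assistance, and showed that $R_*$ is optimal. They also proved that stability forces convexity. Convex CCs are unique for each cyclic order, and are nondegenerate minima, by the work of Tomar \cite{Tom26a}.

If $M=1$ and $m_1$ is the largest mass, the bound of Hu and Wu amounts to $27m_1(1-m_1)<1$. This is Routh's inequality with the three small masses merged into one. It does not decide the inequality $\cR<1$, which also contains the products of the small masses. In the other direction, we know of no earlier explicit mass ratio that guarantees a stable relative equilibrium for all values of the small masses.

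\subsection{Results}
All masses are positive.

\begin{thmA}
Every spectrally stable relative equilibrium of four bodies satisfies $\cR<1.001$.
\end{thmA}

The proof uses the theorem of Hu and Wu. It improves their bound whenever $27(m_2m_3+m_2m_4+m_3m_4)>10^{-3}M^2$. The excess over $1$ is not an artefact of the proof.

\begin{thmB}
There are masses $m_1,\dots,m_4$, with $m_4/M$ as small as we please, such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item the Lagrange triangle of $m_1,m_2,m_3$ is spectrally unstable;
\item the four masses satisfy $\cR>1$;
\item their convex CC with cyclic order $(1234)$ has eight distinct purely imaginary exponents, and so is linearly stable.
\end{enumerate}
\end{thmB}

The three properties persist under small changes of the masses. So Routh's inequality is not necessary for four bodies, although it can fail by at most one part in a thousand.

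\begin{thmC}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $m_1\ge60(m_2+m_3+m_4)$ and $m_3\ge m_2,m_4$, then the convex CC with cyclic order $(1234)$ is linearly stable. In particular, any four masses with $\cR\le0.43$ admit a linearly stable relative equilibrium.
\item If three of the four masses are equal and $\cR\ge0.92$, then no relative equilibrium is spectrally stable.
\end{enumerate}
\end{thmC}

Thus Routh's inequality is not sufficient either. We do not obtain an exact criterion, and the constants in Theorems~A and~C are not claimed to be optimal. Our arguments are carried out by hand, but two of the results quoted in Section~\ref{sec:quoted} are computer-assisted. Theorem~C(i) uses neither of them.

\subsection{Method}
By Dziobek's relations, the complex-linear part of the Hessian is a scalar plus a matrix of rank one. The antilinear part determines a Hermitian $2\times2$ matrix $G$, and we study its smaller eigenvalue $g$. For three bodies the analogous number is $2+\frac14(1-\cR)$, and spectral stability means that it is at least $2$. For four bodies we show that stability forces $g\ge2$ up to an error that is quadratic in the rank-one term. Moving only the body opposite the dominant mass gives $g<2+\frac14(1-\cR)$. Theorem~A follows.

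The quadratic error is really present. It appears when a frequency of the fourth body resonates with the double frequency $1/\sqrt2$ of a critical Lagrange triangle, and this gives Theorem~B. For Theorem~C(i) we use the variations that turn each small body about the large one.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:poly} and~\ref{sec:upper} bound $g$ from below and from above, and Sections~\ref{sec:A}--\ref{sec:C} prove the three theorems. Section~\ref{sec:open} contains a consequence and some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{The linearized equation}
We normalize the total mass and the angular velocity to $1$, and put the centre of mass at the origin. A configuration is a vector $q\in\C^4$. Let
\[
r_{ij}=|q_i-q_j|,\quad R_{ij}=r_{ij}^2,\quad s_{ij}=r_{ij}^{-3},\quad w_{ij}=|s_{ij}-1|,\quad u_{ij}=\frac{q_i-q_j}{r_{ij}} .
\]
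Write $z_{ij}=z_i-z_j$, $\ip zw=\sum_im_i\bar z_iw_i$ and $\one=(1,1,1,1)$. Define a linear operator $L$ and an antilinear operator $B$ by
\[
(Lz)_i=\sum_{j\ne i}m_js_{ij}z_{ij},\qquad (Bz)_i=\sum_{j\ne i}m_js_{ij}u_{ij}^2\,\overline{z_{ij}} .
\]
Then $L$ is self-adjoint, $\ip w{Bz}=\ip z{Bw}$, and $L\one=B\one=0$. The configuration is central if $Lq=q$, and then also $Bq=q$. Pairing $Lq=q$ with $q$ gives
\begin{equation}\label{eq:I}
I:=\|q\|^2=\sum_{i<j}m_im_jR_{ij}=\sum_{i<j}\frac{m_im_j}{r_{ij}}\ \ge\ \beta ,
\end{equation}
where the inequality follows from $r^2+2/r\ge3$. In the rotating frame the linearized equation is
\begin{equation}\label{eq:lin}
\ddot z+2i\dot z=z+\tfrac12Lz+\tfrac32Bz .
\end{equation}
The complex plane $W=\{\one,q\}^\perp$ is invariant under $L$ and $B$. Stability refers to the restriction of \eqref{eq:lin} to $W$; see \cite{MS05,HW26}.

Let $f_k$ be the $k$th coordinate vector. The vectors $Lf_k$ and $Bf_k$ have entries of equal modulus, except for the $k$th ones, which are $\sum_jm_js_{kj}$ and $\sum_jm_js_{kj}u_{kj}^2$. Hence
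\begin{equation}\label{eq:T}
\|Lf_k\|^2-\|Bf_k\|^2=m_kT_k,\qquad T_k=4\sum_{\substack{i<j\\ i,j\ne k}}m_im_js_{ki}s_{kj}\sin^2\angle q_iq_kq_j .
\end{equation}

\subsection{Convex central configurations}
From now on $q$ is a convex CC with cyclic order $(1234)$, and $\alpha_i$ is its interior angle at $q_i$. Dziobek's relations (\cite{Dzi00}, \cite[Section~2]{Tom26a}) provide numbers $a_i>0$ with
\[
s_{ij}=1-(-1)^{i+j}a_ia_j,\qquad\text{so that}\qquad w_{ij}=a_ia_j .
\]
The numbers $h_i=m_ia_i$ are proportional to the areas of the triangles that omit $q_i$. The vector $\ba=((-1)^ia_i)_i$ is orthogonal to $\one$, $q$ and $\bar q$; in particular $h_1+h_3=h_2+h_4$. We shall often use that
\begin{equation}\label{eq:ak}
\frac{m_iw_{ik}}{h_i}=a_k\qquad\text{for every }i\ne k .
\end{equation}
Put $\kappa_i=m_ia_i^2$, $\kappa=\sum_i\kappa_i=\|\ba\|^2$ and $\eps=\kappa/2$. Substituting for $s_{ij}$ gives
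\begin{equation}\label{eq:L}
Lz=z-\ip\one z\,\one+\ip\ba z\,\ba .
\end{equation}

The following facts are known; see \cite{MB32,Lon03,AFS08}.

\begin{lemma}\label{lem:geom}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item The sides are shorter than $1$, and the diagonals have lengths in $(1,2)$.
\item $60^\circ<\alpha_i<150^\circ$ for all $i$.
\item $h_1/h_2\le2r_{23}/r_{14}$, $\ h_1/h_4\le2r_{34}/r_{12}$ and $\ h_1/h_3\le2r_{23}r_{34}/(r_{12}r_{14})$.
\item If $m_1\ge m_3$, then $h_1\le h_3$ and $a_1/a_3\le m_3/m_1$. The same holds for the other diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) follows from the signs of $s_{ij}-1$ and the triangle inequality. By (a), $\alpha_i$ is the largest angle of the triangle formed by $q_i$ and its neighbours, so $\alpha_i>60^\circ$. For the same reason $\angle q_1q_4q_2\le90^\circ-\frac12\angle q_1q_2q_4$ and $\angle q_2q_4q_3\le90^\circ-\frac12\angle q_3q_2q_4$. Adding gives $\alpha_4\le180^\circ-\frac12\alpha_2<150^\circ$, and (b) follows by symmetry. For (c), write each area as half the product of two sides and $\sin\alpha_i$, and use $\sin\alpha_i>\frac12$.

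Part (d) is the theorem of Albouy, Fu and Sun \cite{AFS08}: the lighter end of a diagonal is the nearer one to the other diagonal, and equal masses are at equal distances from it.
\end{proof}

\subsection{Quoted results}\label{sec:quoted}
On $W$ consider the real quadratic forms
\[
K(z)=\tfrac32\bigl(\ip z{Lz}+\re\ip z{Bz}\bigr),\qquad Q(z)=\|z\|^2+\tfrac12\ip z{Lz}+\tfrac32\re\ip z{Bz}.
\]
The form $Q$ is the Hessian of the augmented potential, and $K$ is its radial part, which is positive definite on $W$. By \eqref{eq:L}, $Q(z)=K(z)-|\ip\ba z|^2$; this is the identity of \cite[Proposition~3.1]{Tom26a}.

\begin{theorem}[Tomar]\label{thm:tomar}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item \textup{\cite[Theorem~A]{Tom26a}} For all positive masses there is exactly one convex CC with cyclic order $(1234)$, up to similarity. It depends analytically on the masses, and $Q>0$ on $W\setminus\{0\}$.
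\item \textup{(\cite{Tom26b}, stated in \cite[Section~1.3]{Tom26a})} At every convex CC, $Q>\frac23K$ on $W\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hu and Wu {\cite[Theorem~M]{HW26}}]\label{thm:HW}
A spectrally stable four-body CC is strictly convex, and its largest mass exceeds $\frac1{18}(9+\sqrt{69})M$.
\end{theorem}

Theorems~\ref{thm:tomar}(b) and~\ref{thm:HW} are the two computer-assisted results. Note that $\frac1{18}(9+\sqrt{69})>\frac{24}{25}$.

\section{The characteristic polynomial and the matrix \texorpdfstring{$G$}{G}}\label{sec:poly}

\subsection{A factorization}
We use the basis of \cite[Proposition~2.1]{HW26}, in the opposite order. Let $e_1$ be a unit multiple of the projection of $\bar q$ to $W$, and let $e_2=\ba/\sqrt\kappa$. Then $L=\diag(1,1+\kappa)$ on $W$. Put
\[
C=\bigl(\tfrac32\ip{e_k}{Be_l}\bigr)_{k,l}=\begin{pmatrix}c_1&c_0\\c_0&c_2\end{pmatrix},\qquad G=C\bar C,\qquad \theta=|c_1+\bar c_2|,
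\]
where the phase of $e_1$ is chosen so that $c_0\ge0$. The matrix $G$ represents the Hermitian form $\frac94\|Bz\|^2$ on $W$, and $|G_{12}|=c_0\theta$. Let $g\le g_+$ be its eigenvalues.

We complexify \eqref{eq:lin} by treating $z$ and $\bar z$ as independent. The exponents are then the numbers $i\omega$ with $\det H(\omega)=0$, where
\[
H(\omega)=\begin{pmatrix}D_+&C\\ \bar C&D_-\end{pmatrix},\qquad D_\pm=\diag(p_\pm,\,p_\pm+\eps),\qquad p_\pm=(\omega\pm1)^2+\tfrac12 .
\]
The geometric multiplicity of $i\omega$ is $\dim\ker H(\omega)$. For real $\omega$ the matrix $H(\omega)$ is Hermitian, and $H(0)$ is the complexification of $Q$.

\begin{lemma}\label{lem:P}
Put $\xi=\omega^2-\frac12$, $A_1=G_{11}-2$, $A_2=G_{22}-2-4\eps$ and $\gamma=c_0^2(\theta^2-\eps^2)$. Then
\begin{equation}\label{eq:P}
\det H(\omega)=P(\xi):=(\xi^2-A_1)\bigl((\xi+\eps)^2-A_2\bigr)-\gamma .
\end{equation}
\end{lemma}

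\begin{proof}
Let $U=p_+p_-=\xi^2+2$ and $V=(p_++\eps)(p_-+\eps)=(\xi+\eps)^2+2+4\eps$. Taking the Schur complement of $D_+$ gives
\[
\det H=UV-|c_1|^2V-|c_2|^2U-c_0^2\bigl(p_+(p_-+\eps)+p_-(p_++\eps)\bigr)+\det G .
\]
The factor of $c_0^2$ equals $U+V-\eps^2$. Since $G_{kk}=|c_k|^2+c_0^2$, the right side is $(U-G_{11})(V-G_{22})-|G_{12}|^2+\eps^2c_0^2$.
\end{proof}

\begin{lemma}\label{lem:Gbound}
We have $\kappa<1$, $G\preceq\frac94\diag(1,1-\kappa)$ and $g_+-g\le3\theta$.
\end{lemma}

\begin{proof}
Let $L'=\diag(1,1-\kappa)$. Theorem~\ref{thm:tomar}(b) says that $K(z)>3|\ip\ba z|^2$, that is, $\ip z{L'z}+\re\ip z{Bz}>0$ for $z\ne0$. Replacing $z$ by $iz$ reverses the sign of the second term. So $L'$ is positive definite and $|\re\ip z{Bz}|\le\ip z{L'z}$. By polarization,
\[
\re\ip w{Bz}\le\ip w{L'w}^{1/2}\ip z{L'z}^{1/2}\le\|w\|\,\ip z{L'z}^{1/2}.
\]
Taking $w=Bz$ gives the bound on $G$. Finally,
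\[
(g_+-g)^2=(|c_1|^2-|c_2|^2)^2+4c_0^2\theta^2\le\theta^2\bigl((|c_1|+|c_2|)^2+4c_0^2\bigr)\le2\theta^2\tr G\le9\theta^2 .\qedhere
\]
\end{proof}

\subsection{The lower bound}
Inequalities between the coefficients of a real-rooted characteristic polynomial were used as tests for instability in \cite{Rob99,HW26}. Here we apply them to the factored form \eqref{eq:P}.

\begin{proposition}\label{prop:lower}
Let $q$ be a spectrally stable convex CC. Then $\kappa\le\frac19$. If $g\le2$, then
\[
\eps<0.03\qquad\text{and}\qquad g\ge2-\tfrac14\eps^2-\tfrac17\eps^3 .
\]
\end{proposition}

\begin{proof}
If $g>2$, then $2<G_{22}\le\frac94(1-\kappa)$, so $\kappa<\frac19$. Assume that $g\le2$. Put $X_k=A_k+\frac14\eps^2$ and $E=X_1+X_2$. In the variable $v=\xi+\frac12\eps$,
\[
P=v^4-Ev^2-bv+c,\qquad b=\eps(X_1-X_2),\qquad c=X_1X_2-\gamma-\tfrac12\eps^2E+\tfrac14\eps^4 .
\]
All roots are real. Therefore
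\begin{equation}\label{eq:newton}
E\ge0,\qquad 27b^2\le8E^3,\qquad 8Ec\ge-3b^2 .
\end{equation}
Indeed, $2E$ is the sum of the squares of the roots, the second inequality says that $P'$ has real roots, and the third is one of Newton's inequalities.

Since $\eps<\frac12$, we have $g_+-g\ge\tr G-4=E+4\eps-\frac12\eps^2>3\eps$. So $\theta>\eps$ by Lemma~\ref{lem:Gbound}, and $\gamma\ge0$. We claim that
\begin{equation}\label{eq:X}
X_1\ge0,\qquad X_2\ge0,\qquad \gamma\le X_1X_2+\tfrac14\eps^4 .
\end{equation}
If $E=0$, all roots vanish, so $b=c=0$ and the claim holds. Let $E>0$. As $b^2=\eps^2(E^2-4X_1X_2)$, the last inequality in \eqref{eq:newton} reads
\[
\Bigl(1-\frac{3\eps^2}{2E}\Bigr)X_1X_2\ge\gamma+\frac{\eps^2E}8-\frac{\eps^4}4 .
\]
If $X_1X_2<0$, then $b^2>\eps^2E^2$, and \eqref{eq:newton} gives $E>\frac{27}8\eps^2$. The left side is then negative and the right side positive, which is impossible. So $X_1X_2\ge0$, and \eqref{eq:X} follows.

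From $X_2\ge0$ we get $2+4\eps-\frac14\eps^2\le G_{22}\le\frac94(1-2\eps)$. This forces $\eps<0.03$, and in particular $\kappa<\frac19$.

It remains to bound $\zeta=2-\frac14\eps^2-g$, which we may assume to be positive. We have $G_{11}-g=X_1+\zeta$ and $Z:=G_{22}-g=X_2+4\eps+\zeta$. The product of these two numbers is $|G_{12}|^2$. Also $3\theta\ge g_+-g\ge Z\ge4\eps$. Hence
\[
\gamma=|G_{12}|^2\Bigl(1-\frac{\eps^2}{\theta^2}\Bigr)\ge(X_1+\zeta)\Bigl(Z-\frac{9\eps^2}Z\Bigr)\ge(X_1+\zeta)\bigl(X_2+\tfrac74\eps\bigr)\ge X_1X_2+\tfrac74\eps\zeta .
\]
Comparing with \eqref{eq:X} gives $\zeta\le\frac17\eps^3$.
\end{proof}

\section{An upper bound for \texorpdfstring{$g$}{g}}\label{sec:upper}

\subsection{The test vector}
Let $v$ be the projection of $f_3$ to $W$, and put
\[
J=m_1m_2R_{12}+m_1m_4R_{14}+m_2m_4R_{24}\le I .
\]

\begin{lemma}\label{lem:test}
We have $\displaystyle 1-\frac49\,g\ \ge\ 1-\frac{\|Bv\|^2}{\|v\|^2}=\frac IJ\bigl(T_3-(2+\kappa)\kappa_3\bigr)$.
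\end{lemma}

\begin{proof}
The inequality is the definition of $g$. Since $\sum_jm_jR_{3j}=|q_3|^2+I$, we have $J=I-m_3(|q_3|^2+I)$, and so
\[
\|v\|^2=m_3-m_3^2-\frac{m_3^2|q_3|^2}I=\frac{m_3J}I .
\]
The operator $B$ annihilates $\one$ and is isometric on $\C q$. Hence $\|v\|^2-\|Bv\|^2=m_3-m_3^2-\|Bf_3\|^2$. By \eqref{eq:L}, $\|Lf_3\|^2=m_3-m_3^2+(2+\kappa)m_3\kappa_3$. Now use \eqref{eq:T}.
\end{proof}

The same computation applies to the Lagrange triangle, where $W$ is a complex line, $\ba=0$, $I=\beta$ and $T_3=3J$. It gives the classical value
\begin{equation}\label{eq:lagrange}
\tfrac94\|Be_1\|^2=\tfrac94(1-3\beta)=2+\tfrac14(1-\cR)\qquad\text{for three bodies.}
\end{equation}

\subsection{The estimates}
In this subsection we assume
\begin{equation}\label{eq:hyp}
m_1\ge\tfrac{24}{25},\qquad \kappa\le\tfrac19 .
\end{equation}
The index $j$ takes the values $2$ and $4$. Put $x=w_{13}$, $y_j=w_{1j}$ and $Y=m_2w_{23}+m_4w_{34}$. By \eqref{eq:ak} and Lemma~\ref{lem:geom}(d),
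\begin{equation}\label{eq:Y}
Y=a_3(h_2+h_4)=a_3(h_1+h_3)=m_1x+\kappa_3\le2\kappa_3\le\tfrac29 .
\end{equation}

\begin{lemma}\label{lem:small}
Assume \eqref{eq:hyp}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $r_{1j}>0.93$, $\ x+y_j\le\frac14r_{3j}$ and $\ y_j<0.09$.
\item $\max(w_{23},w_{34},w_{24})>\frac12$.
\item $Y>12m_2m_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho_0=\min(r_{12},r_{14})$. Since $a_1\le a_3$, we have $r_{3j}\le r_{1j}$. So Lemma~\ref{lem:geom}(c) bounds both $h_1/h_3$ and $h_1/h_j$ by $2r_{3j}/\rho_0$, and
\[
x+y_j=\frac1{m_1}\Bigl(\frac{h_1}{h_3}\kappa_3+\frac{h_1}{h_j}\kappa_j\Bigr)\le\frac{25}{108}\,\frac{r_{3j}}{\rho_0}.
\]
For the index with $r_{1j}=\rho_0$ this gives $\rho_0^{-3}-1\le\frac{25}{108}$. Hence $\rho_0>0.93$, and then $x+y_j\le\frac14r_{3j}$ for both indices. By \eqref{eq:ak}, $y_4=(h_1/h_2)(m_2/m_1)w_{24}\le2/(0.93\cdot24)<0.09$, and likewise for $y_2$.

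(b) Suppose not. Then $R_{24}\le2^{2/3}<1.59$ and $R_{23},R_{34}\ge(3/2)^{-2/3}>0.76$. The perpendiculars from $q_1$ and $q_3$ to the diagonal $q_2q_4$ have their feet on this diagonal, because it is the longest side of both triangles. Each foot is within $\frac12r_{24}$ of $q_2$ or $q_4$. Therefore
\[
r_{13}\ge\sqrt{0.93^2-0.3975}+\sqrt{0.76-0.3975}>1.28 .
\]
But $x\le\frac14$ gives $r_{13}<1.11$.

(c) If $w_{23}>\frac12$, then $Y>\frac12m_2\ge\frac{25}2m_2m_4$, and similarly if $w_{34}>\frac12$. Otherwise $w_{24}>\frac12$. Since $h_3\ge\frac12(h_2+h_4)$,
\[
Y=\frac{h_3(h_2+h_4)}{m_3}\ge\frac{2h_2h_4}{m_3}=\frac{2m_2m_4w_{24}}{m_3}>25m_2m_4 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
Assume \eqref{eq:hyp}. Then
\begin{equation}\label{eq:upper}
1-\tfrac49\,g\ge3\beta+Y-12m_2m_4 .
\end{equation}
In particular $g<2+\frac14(1-\cR)$.
\end{proposition}

\begin{proof}
Dropping one term of $T_3$, we have $T_3\ge m_1(m_2t_2+m_4t_4)$, where $t_j=4s_{13}s_{3j}\sin^2\angle q_1q_3q_j$. Fix $j$, and write $r,R,s,w$ for the quantities of the side $3j$. Put $\rho=r_{13}>1$ and $e=1-R_{1j}/\rho^2$. Then
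\[
0<e\le1-\frac{r_{1j}^3}{\rho^3}=\frac{x+y_j}{1+y_j}\le x+y_j\le\frac r4 .
\]
By the law of cosines,
\[
t_j=s\Bigl[4(1-x)-\frac{(R/\rho^2+e)^2}{\rho R}\Bigr]\ge s(4-R)-s\Bigl(4x+2e+\frac{e^2}R\Bigr).
\]
Here $s(4-R)=4s-s^{1/3}\ge3+\frac{11}3w$. Also $se^2/R=e^2/R+we^2/R\le\frac14se+\frac1{16}w$, because $1/r\le s$. Hence
\[
t_j\ge3+\bigl(\tfrac{11}3-\tfrac1{16}\bigr)w_{3j}-s_{3j}\bigl(\tfrac{25}4x+\tfrac94y_j\bigr).
\]
We multiply by $m_j$ and add. By \eqref{eq:Y}, $\sum_jm_js_{3j}=m_2+m_4+Y\le\frac1{25}+\frac29<\frac8{25}$. Moreover $\sum_jm_jy_j=(a_1/a_3)Y\le\frac1{24}Y$ and $\sum_jm_jw_{3j}y_j\le0.09\,Y$. Since $\frac{11}3-\frac1{16}-\frac94(\frac1{24}+0.09)>3.3$,
\[
T_3\ge3m_1(m_2+m_4)+3.3\,m_1Y-2m_1x .
\]
On the other hand, $(2+\kappa)\kappa_3\le\frac{19}9Y-2m_1x$ by \eqref{eq:Y}. As $3.3\cdot\frac{24}{25}-\frac{19}9>1$ and $J\le m_1(m_2+m_4)+4m_2m_4$,
\[
T_3-(2+\kappa)\kappa_3\ge3m_1(m_2+m_4)+Y\ge3J+Y-12m_2m_4 .
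\]
By Lemma~\ref{lem:small}(c), $Y-12m_2m_4>0$. Lemma~\ref{lem:test}, with $I\ge J$ and $I\ge\beta$, now gives \eqref{eq:upper} and the last statement.
\end{proof}

\section{Proof of Theorem~A}\label{sec:A}

Let $q$ be spectrally stable. By Theorem~\ref{thm:HW} it is convex, and we may label the bodies so that the cyclic order is $(1234)$ and $m_1>\frac{24}{25}$. By Proposition~\ref{prop:lower}, \eqref{eq:hyp} holds. So Proposition~\ref{prop:upper} gives
\[
\cR<1+4(2-g).
\]
If $g\ge2$, then $\cR<1$. Otherwise $\eps<0.03$ and
\begin{equation}\label{eq:final}
4(2-g)\le\eps^2\bigl(1+\tfrac47\eps\bigr)<0.001 ,
\end{equation}
again by Proposition~\ref{prop:lower}. \qed

\section{Stabilization by a small fourth body}\label{sec:B}

\subsection{A family of masses}
For $\tau>0$ let $n_1,n_2,n_3>0$ be the solution of
\[
n_1+n_2+n_3=1,\qquad n_2=\tau n_3,\qquad 27(n_1n_2+n_1n_3+n_2n_3)=1,\qquad n_1>\tfrac12 .
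\]
It is continuous in $\tau$. From $n_1(1-n_1)=\frac1{27}-n_2n_3$ we get $0.038<n_2+n_3<0.04$. For $\delta>0$ consider the masses
\[
m(\tau,\delta)=\bigl((1-\delta)n_1,\ (1-\delta)n_2,\ (1-\delta)n_3,\ \delta\bigr)
\]
and their convex CC with counterclockwise order $(1234)$. By Theorem~\ref{thm:tomar}(a) it is continuous in $(\tau,\delta)$, up to rotation. Put
\[
\varphi=\angle q_3q_1q_4,\qquad \eta=\eps^2-A_2 .
\]
The second factor in \eqref{eq:P} is $\xi^2+2\eps\xi+\eta$. Thus $\eta=0$ is the condition that this factor vanishes at the frequency $\omega=1/\sqrt2$.

In the next lemma $\tau$ lies in a compact subset of $(0,\infty)$, and the estimates are uniform as $\delta\to0$. We write $\asymp$ for equality up to positive factors bounded above and below.

\begin{lemma}\label{lem:limit}
The distances are bounded below, $h_i\asymp\sqrt\delta$, $\kappa\asymp1$, and $r_{ij}=1+O(\delta)$ for $i,j\le3$. Moreover
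\[
A_1=O(\delta),\qquad c_0=O(\sqrt\delta),\qquad \eta=\tfrac94T_4-\tfrac14-\tfrac52\kappa-2\kappa^2+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:L} and Lemma~\ref{lem:Gbound}, $\sum_jm_js_{ij}=1-m_i+\kappa_i<2$. Every edge has an endpoint $j\le3$, so all distances are bounded below. By Lemma~\ref{lem:geom}(b) the four areas are comparable, and $h_i^2\asymp h_2h_4=m_2\delta w_{24}$. It follows that $w_{ij}=O(\delta w_{24})$ for $i,j\le3$, and that $w_{14},w_{34}=O(w_{24})$. Four points of the plane cannot be at mutual distance $1$, so $w_{24}$ is bounded below. This proves the first sentence, and also $\kappa=\kappa_4+O(\delta)$.

The expression $G_{11}=\frac94\|Be_1\|^2$ is a smooth function of the masses and positions, up to $m_4=0$. At $m_4=0$ it depends only on the first three bodies, and for the unit equilateral triangle with masses $n_i$ it equals $2$, by \eqref{eq:lagrange}. Hence $A_1=O(\delta)$.

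The projection of $\bar q$ to $W$ has norm $\asymp1$. Since $Bq=q$ is orthogonal to $\ba$,
\begin{equation}\label{eq:c0}
c_0\asymp|\ip\ba{B\bar q}|=\Bigl|\sum_jm_j\sum_{i\ne j}(-1)^ih_i\frac{u_{ij}^3}{R_{ij}}\Bigr|,
\end{equation}
which is $O(\sqrt\delta)$. Finally, $\|e_2-f_4/\sqrt\delta\|=O(\sqrt\delta)$, and $L$ and $B$ are uniformly bounded. So \eqref{eq:T} gives $G_{22}=\frac94\bigl((1+\kappa)^2-T_4\bigr)+o(1)$, which is the formula for $\eta$.
\end{proof}

\subsection{The limit configurations}
A \emph{limit configuration} is a limit of these CCs along a sequence with $\delta\to0$ and $\tau$ converging in $(0,\infty)$. After a translation and a rotation it has the form
\[
q_1=0,\qquad q_2=e^{-i\pi/3},\qquad q_3=1,\qquad q_4=\rho e^{i\varphi}.
\]
We give $\kappa$, $T_4$ and $\eta$ their limit values. In this subsection we rescale the $h_i$ to be twice the areas:
\[
h_2=\rho\sin\varphi,\qquad h_3=\rho\sin(\varphi+60^\circ),\qquad h_4=\tfrac{\sqrt3}2,\qquad h_1\le1 .
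\]
Then \eqref{eq:ak} becomes
\begin{equation}\label{eq:limit}
\frac{n_1w_{14}}{h_1}=\frac{n_2w_{24}}{h_2}=\frac{n_3w_{34}}{h_3}=\frac\kappa{h_4}.
\end{equation}
With Lemma~\ref{lem:geom}(c) and $w_{24}\le\frac78$ this gives $\rho^{-2}-\rho\le2\cdot\frac1{24}\cdot\frac78$, so $0.97<\rho\le1$. From $r_{34}\le1$ we get $\cos\varphi\ge\rho/2$, so $\varphi<61^\circ$.

\begin{lemma}\label{lem:ends}
The limit configurations have the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item If $\tau$ is small enough, then $\varphi>50^\circ$ and $\eta<0$.
\item If $\tau=100$, then $\varphi<20^\circ$.
\item If $\varphi=20^\circ$, then $\eta>0.03$.
\item If $\varphi\ge20^\circ$, then the double sum in \eqref{eq:c0}, with the rescaled $h_i$, has modulus at least $0.4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\tau\to0$, $n_2\to0$ while $n_1$ and $n_3$ stay bounded below. As in Lemma~\ref{lem:limit}, the $h_i$ stay comparable. By \eqref{eq:limit}, $w_{14},w_{34}=O(n_2)$, so $q$ is within $O(n_2)$ of the rhombus with $\rho=1$ and $\varphi=60^\circ$. For the rhombus the $h_i$ are equal, and $w_{24}$ equals $w_*=1-3^{-3/2}$. Modulo $O(n_2^2)$ we therefore have
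\[
n_1w_{14}=n_3w_{34}=\kappa=w_*n_2,\qquad 4\sin^2\alpha_4=3+\tfrac23(w_{14}+w_{34}),\qquad 3n_1n_3=\tfrac19-3n_2 .
\]
To the same order,
\[
T_4=n_1n_3\bigl(3+\tfrac{11}3(w_{14}+w_{34})\bigr)+n_2(1-w_*)=\tfrac19+\bigl(\tfrac83w_*-2\bigr)n_2 .
\]
Hence $\eta=(\frac72w_*-\frac92)n_2+O(n_2^2)<0$.

(b) If $\varphi\ge20^\circ$, then $r_{34}\ge\sin20^\circ$, so $w_{34}<25$. Also $R_{24}\ge1+\rho^2-2\rho\cos80^\circ>1.6$, so $w_{24}>\frac12$, and $\sin(\varphi+60^\circ)>0.85$. By \eqref{eq:limit}, $\tau=w_{34}h_2/(w_{24}h_3)<59$.

(c) For $\varphi=20^\circ$ and $0.97<\rho\le1$ we have
\[
R_{34}<0.1207,\qquad w_{34}>22.8,\qquad 0.5<w_{24}<0.53,\qquad 2.87<h_3/h_2<2.88 .
\]
By \eqref{eq:limit}, $\tau>14$, and so $n_2>0.0354$. Hence $y:=n_3w_{34}=n_2w_{24}h_3/h_2$ satisfies $0.05<y<0.062$. Further, $\kappa=yh_4/h_3\le y$. By the law of sines, $\sin^2\alpha_4=\sin^220^\circ/R_{34}>0.969$, so $T_4\ge4n_1y\sin^2\alpha_4>3.7y$. Therefore
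\[
\eta>(8.325-2.5-0.124)\,y-0.25>0.03 .
\]

(d) The inner sum for $j=1$ is $-h_2-h_3+h_4\rho^{-2}e^{3i\varphi}$. For $20^\circ\le\varphi<61^\circ$ its real part is at most
\[
-0.97\sqrt3\sin50^\circ+\frac{\sqrt3}{4\cdot0.97^2}<-0.82 .
\]
The inner sums for $j=2,3$ have modulus at most $2+h_4/\sin^220^\circ<9.5$, and $m_4=0$. Now $0.96\cdot0.82-0.04\cdot9.5>0.4$.
\end{proof}

\subsection{Proof of Theorem~B}
Fix $\tau_0<100$ so small that Lemma~\ref{lem:ends}(a) applies. By compactness, the strict inequalities of that lemma carry over to all small $\delta>0$. Let $\tau_1(\delta)\in(\tau_0,100)$ be the first value of $\tau$ at which $\varphi=20^\circ$. On $[\tau_0,\tau_1(\delta)]$ the continuous function $\eta$ goes from a negative value to a value above $0.03$. By Lemma~\ref{lem:limit}, \eqref{eq:c0} and Lemma~\ref{lem:ends}(d), there is $\Lambda\ge1$ such that on this interval, for all small $\delta$,
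\[
|A_1|\le\Lambda\delta,\qquad \delta/\Lambda\le c_0^2\le\Lambda\delta,\qquad \eps\ge1/\Lambda .
\]
Fix $\eta_0$ with $0<\eta_0<\min(0.03,\frac12\Lambda^{-4})$. For each small $\delta$ choose $\tau$ in the interval with $\eta=\eta_0$.

Then $A_2=\eps^2-\eta_0>\frac12\Lambda^{-2}$, which exceeds $A_1$ for small $\delta$. By Lemma~\ref{lem:Gbound}, $\eps<\frac1{18}$ and
\[
3\theta\ge G_{22}-G_{11}=4\eps+A_2-A_1\ge4\eps .
\]
Also $\theta\le|c_1|+|c_2|\le3$. Hence
\[
\tfrac79\Lambda^{-3}\delta\le\tfrac79\eps^2c_0^2\le\gamma\le9\Lambda\delta .
\]
Now $P(\xi)=(\xi^2-A_1)(\xi^2+2\eps\xi+\eta_0)-\gamma$. At $\xi=0$,
\[
P(0)=-A_1\eta_0-\gamma\le\bigl(\Lambda\eta_0-\tfrac79\Lambda^{-3}\bigr)\delta<0 .
\]
At the three points $-\frac12<-\eps<-\eta_0/(4\eps)$, the polynomial $\xi^2(\xi^2+2\eps\xi+\eta_0)$ has the signs $+,-,+$, and its values are bounded away from zero. It differs from $P$ there by $O(\delta)$. So for small $\delta$ the signs of $P$ at
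\[
-\tfrac12,\qquad -\eps,\qquad -\frac{\eta_0}{4\eps},\qquad 0,\qquad +\infty
\]
alternate. Thus $P$ has four simple roots larger than $-\frac12$, and there are eight distinct purely imaginary exponents.

This condition is open in the masses. We may therefore perturb $(n_1,n_2,n_3)$, keeping the sum, so that $\cR_3:=27(n_1n_2+n_1n_3+n_2n_3)>1$ and the condition still holds. The Lagrange triangle of the first three masses is now spectrally unstable. For the four masses,
\[
\cR=(1-\delta)^2\cR_3+27\delta(1-\delta)>1 . \qed
\]

\section{Proof of Theorem~C}\label{sec:C}

\subsection{A criterion for stability}
The following is a standard argument for gyroscopic systems.

\begin{lemma}\label{lem:crit}
If $H(\omega_0)$ has two negative eigenvalues for some $\omega_0>0$, then the convex CC is linearly stable.
\end{lemma}

\begin{proof}
The matrix $H(\omega)$ is positive definite for large $\omega$, and also for $\omega=0$ by Theorem~\ref{thm:tomar}(a). So each of its two smallest eigenvalues vanishes somewhere in $(0,\omega_0)$ and somewhere in $(\omega_0,\infty)$. The exponents $i\omega$ with $\omega>0$ therefore have total geometric multiplicity at least $4$. Their complex conjugates contribute another $4$, and the phase space has dimension $8$.
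\end{proof}

For $j=2,3,4$ put $x_j=q_j-q_1$ and $\rho_j=|x_j|$. For $2\le i<j\le4$ let $d_{ij}$ be the distance from $q_1$ to the line $q_iq_j$.

\begin{proposition}\label{prop:hinge}
Suppose that $3s_{ij}d_{ij}^2\le\Gamma\rho_i^2\rho_j^2/\rho_3^2$ for $2\le i<j\le4$, where
\[
\Gamma\,(m_2+m_3+m_4)<\bigl(\tfrac32-\sqrt2\bigr)m_1 .
\]
Then the convex CC is linearly stable.
\end{proposition}

\begin{proof}
Let $\omega_0=1/\sqrt2$. On $\one^\perp\times\one^\perp$ consider the Hermitian form
\[
\cH(z,w)=(\omega_0+1)^2\|z\|^2+(\omega_0-1)^2\|w\|^2+\tfrac12\ip z{Lz}+\tfrac12\ip w{Lw}+3\re\ip z{B\bar w}.
\]
It is the orthogonal sum of $H(\omega_0)$, on $W\times\overline W$, and a form on $\C q\times\C\bar q$. The latter has index $1$, because $p_\pm=2\pm\sqrt2$ and $p_+p_-<\frac94$. By Lemma~\ref{lem:crit} it suffices to find a three-dimensional subspace on which $\cH$ is negative definite.

For $\phi=(\phi_2,\phi_3,\phi_4)\in\C^3$, let $z$ and $w$ be the projections to $\one^\perp$ of the vectors with entries $(0,\phi_jx_j)$ and $(0,\phi_j\bar x_j)$. For $2\le i<j$, the numbers $\bar u_{ij}x_i$ and $\bar u_{ij}x_j$ have the same imaginary part, $\pm d_{ij}$. Hence there is $\lambda_{ij}\in\C$ with
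\[
\bar u_{ij}z_{ij}=\lambda_{ij}\pm\sqrt{-1}\,d_{ij}\phi_{ij},\qquad u_{ij}w_{ij}=\lambda_{ij}\mp\sqrt{-1}\,d_{ij}\phi_{ij},
\]
where $\phi_{ij}=\phi_i-\phi_j$. For the edges at $q_1$ the same holds without the second terms. Summing over the edges gives
\[
\re\ip z{B\bar w}=\tfrac12\bigl(\ip z{Lz}+\ip w{Lw}\bigr)-2\Sigma,\qquad \Sigma=\sum_{2\le i<j}m_im_js_{ij}d_{ij}^2|\phi_{ij}|^2 .
\]
Let $\sigma=\sqrt2-1$, so that $\sigma p_+=p_-/\sigma=\sqrt2$. By \eqref{eq:L},
\begin{align*}
\cH\bigl(\sigma^{1/2}z,-\sigma^{-1/2}w\bigr)={}&6\Sigma-\bigl(\tfrac32-\sqrt2\bigr)\bigl(\|z\|^2+\|w\|^2\bigr)\\
&-\tfrac12(3-\sigma)|\ip\ba z|^2-\tfrac12(3-\sigma^{-1})|\ip\ba w|^2 .
\end{align*}
The last two terms are not positive. Put $N=\sum_jm_j\rho_j^2|\phi_j|^2$. Then $\|z\|^2=\sum_{i<j}m_im_j|z_{ij}|^2\ge m_1N$, and likewise for $w$. By Lagrange's identity and $\rho_j\le\rho_3$,
\[
3\Sigma\le\frac\Gamma{\rho_3^2}\sum_{2\le i<j}m_im_j\rho_i^2\rho_j^2|\phi_{ij}|^2\le\frac\Gamma{\rho_3^2}\Bigl(\sum_jm_j\rho_j^2\Bigr)N\le\Gamma(m_2+m_3+m_4)N .
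\]
So the form is negative for every $\phi\ne0$.
\end{proof}

\subsection{Proof of part (i)}
Since $60(\frac32-\sqrt2)>5.147$, it suffices to verify the hypothesis of Proposition~\ref{prop:hinge} with $\Gamma=5.14$.

\emph{Step 1: the diagonal $q_2q_4$.} Let $r=2\sin\frac12\alpha_1\in(1,2)$. The sides at $q_1$ are shorter than $1$ and $\alpha_1>60^\circ$, so $r_{24}\le r$. Hence
\[
w_{24}\sin\alpha_1\le F(r):=(r-r^{-2})\sqrt{1-r^2/4}.
\]
Both factors are positive and concave on $(1,2)$, so $\log F$ is concave. We have $F(1.62)<0.7266$ and $0<(\log F)'(1.62)<0.01$. Therefore $F<0.7266\,e^{0.0038}<0.73$.

By \eqref{eq:ak}, $m_3w_{34}r_{34}\sin\alpha_4=m_2w_{24}r_{12}\sin\alpha_1$, and symmetrically for the side $q_2q_3$. Since $m_2,m_4\le m_3$,
\begin{equation}\label{eq:side}
r_{3j}w_{3j}\sin\alpha_j<0.73,\qquad j=2,4 .
\end{equation}

\emph{Step 2: the distances from $q_1$.} The hypotheses give $m_2,m_4\le m_1/120$. By \eqref{eq:ak} and Lemma~\ref{lem:geom}(c),
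\[
\rho_4^{-2}-\rho_4=\rho_4w_{14}\le2\cdot\tfrac1{120}\cdot\tfrac78 .
\]
So $\rho_4>0.995$ and $w_{14}<0.015$. The same bounds hold for $\rho_2$ and $w_{12}$. By \eqref{eq:side} and Lemma~\ref{lem:geom}(b), $r_{23}w_{23}<1.46$. Thus $w_{13}\le2r_{23}w_{23}/(120\rho_4)<0.025$. It follows that
\[
\rho_3/\rho_j<(1.015/0.975)^{1/3}<1.014,\qquad j=2,4 .
\]

\emph{Step 3: the three edges.} For the diagonal, $d_{24}=\rho_2\rho_4\sin\alpha_1/r_{24}$. So $3s_{24}d_{24}^2\le3\rho_2^2\rho_4^2$, which suffices because $\rho_3<1.014$.

For the side $3j$ we have $d=\rho_j\sin\alpha_j$. Writing $r=r_{3j}$, we must show that $3r^{-3}\sin^2\alpha_j\le5.14$. If $r^3\le\frac12$, then \eqref{eq:side} gives
\[
3r^{-3}\sin^2\alpha_j\le\frac{3\cdot0.73^2\,r}{(1-r^3)^2}\le12\cdot0.73^2\cdot2^{-1/3}<5.08 .
\]
If $r^3\ge\frac12$, we use Heron's formula in the triangle $q_1q_jq_3$, together with $\rho_j<1$:
\[
4\sin^2\alpha_j=\frac{\bigl((\rho_3+\rho_j)^2-r^2\bigr)\bigl(r^2-(\rho_3-\rho_j)^2\bigr)}{\rho_j^2r^2}\le\Bigl(1+\frac{\rho_3}{\rho_j}\Bigr)^2-r^2 .
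\]
So $3r^{-3}\sin^2\alpha_j\le\frac32(2.014^2-2^{-2/3})<5.14$. This proves the first statement.

Now let $\cR\le0.43$. Label the masses so that $m_1$ is the largest and $m_3$ the second largest, and put $\mu=1-m_1$. Since $\sum_im_i^2\le m_1$, we have $\mu\le2\beta<\frac12$. Also $\mu(1-\mu)\le\beta\le0.43/27<60/61^2$. So $\mu<\frac1{61}$, and the first statement applies. \qed

\subsection{Proof of part (ii)}
Suppose that some CC is spectrally stable. As in Section~\ref{sec:A}, it is convex and \eqref{eq:hyp} holds. Necessarily $m_2=m_3=m_4=:m\le\frac1{75}$. By Lemma~\ref{lem:geom}(d), $h_2=h_4\le h_3$, so \eqref{eq:ak} gives $w_{24}\le w_{23}=w_{34}$. Lemma~\ref{lem:small}(b) then shows that $Y>m$. Since $\beta<3m$, \eqref{eq:upper} gives
\[
1-\tfrac49g>3\beta+0.84\,m>3.28\,\beta .
\]
By \eqref{eq:final}, the left side is less than $1.001/9$. Hence $\cR<3.003/3.28<0.92$. \qed

\section{Consequences and open questions}\label{sec:open}

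\subsection{When Routh's inequality holds exactly}
The CCs of Theorem~C(i) are stable by the mechanism of Lemma~\ref{lem:crit}. This mechanism never produces a violation of Routh's inequality.

\begin{corollary}
If a convex CC satisfies the hypothesis of Lemma~\ref{lem:crit}, then $\cR<1$.
\end{corollary}

\begin{proof}
The Schur complement $D_--\bar CD_+^{-1}C$ is negative definite. Since $D_\pm\succeq p_\pm$, this gives $\bar CC\succ p_+p_-\ge2$, so $g>2$. The CC is stable, and Section~\ref{sec:A} gives $\cR<1$.
\end{proof}

So for the CCs of Theorem~B the matrix $H(\omega)$ never has two negative eigenvalues. All four positive frequencies are zeros of its smallest eigenvalue.

\subsection{Open questions}
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item \emph{The supremum of $\cR$.} Over the linearly stable four-body relative equilibria it lies in $(1,1.001]$. Is it approached at a configuration where $P$ has a root of multiplicity four?
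\item \emph{The optimal converse.} Consider the infimum of the mass ratios that guarantee a linearly stable relative equilibrium for all values of the three small masses. Theorem~C shows that it is at most $60$. Is it determined by the case of three equal small masses?
\item \emph{More bodies.} Does a bound $\cR\le c$, with $c$ close to $1$, hold for stable relative equilibria of five bodies? Theorem~B shows that such a bound cannot be proved by assuming that stability survives the removal of a small body.
\end{enumerate}

\end{document}
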